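\documentclass[reprint,twocolumn,amsmath,amssymb,aps,prl]{revtex4-1}
\usepackage[utf8]{inputenc}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title{A multimode entanglement test for the acoustic dynamical Casimir effect}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Modulating the speed of sound in a condensate produces two correlated sidebands. We show that the shot-noise-normalized variances $\xi_\pm^2$ of the sum and difference of their atom numbers obey $\xi_+\xi_-^3\ge1$ in every separable, zero-mean Gaussian state and in every mixture of such states, whatever the number of modes, their squeezing or their mutual coherence. We find the exact minimum of $\xi_-$ at given $\xi_+$, and show that in Bogoliubov theory sufficient gain violates the inequality at any temperature. We also determine exactly when the full counting statistics can prove entanglement, both for a pair of modes on a thermal background and for a general zero-mean, two-mode Gaussian state.
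\end{abstract}

\maketitle

A quantum field whose parameters change rapidly does not remain in its vacuum, but emits pairs of quanta. This is the dynamical Casimir effect \cite{Moore}, which has been seen with microwave photons \cite{Wilson}. In a Bose-Einstein condensate the varying parameter can be the speed of sound \cite{Carusotto}. Jaskula \emph{et al.}\ \cite{Jaskula} modulated the trap of a helium condensate and found correlated sidebands at opposite velocities. Thermal noise is also amplified into correlated pairs, however, and the signature of the vacuum is that the pairs are entangled \cite{Busch}. Here we derive a test of this entanglement which uses only the means and variances of the atom counts, and which holds for Gaussian states with an arbitrary, unknown mode structure.

Early analyses assumed that the pair amplitude $\langle a_ka_{-k}\rangle$ is the only correlation present. Sub-Poissonian number differences then imply entanglement \cite{Hillery,BuschC,Arkhipov}. Gondret \emph{et al.}\ \cite{GondretTh} removed this assumption for two modes, each with exactly thermal statistics, and used their criterion to report entangled sidebands in an improved version of the helium experiment \cite{GondretExp}. They asked whether higher order correlations would give a criterion when the modes are not thermal. In optics, intensity moments give bounds on the entanglement of general Gaussian states with one mode per beam \cite{Barasinski,Sudak,He}, and multimode beams have been treated by reducing them to one typical mode out of many identical ones \cite{Barasinski,Sudak}. A real detection window contains an unknown number of unequal modes and a background, and the source fluctuates between shots \cite{Jaskula}. To our knowledge, none of the existing counting criteria for mode entanglement covers this case without restricting the form of the correlations.

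We treat this general case first, using second order moments. We then ask what the full counting distribution can add, and answer exactly in two situations: a pair of modes on a thermal background, and two modes with non-thermal statistics. All proofs are in the supplemental material.

Let $N_A$ and $N_B$ be the numbers of atoms in two disjoint velocity windows, and define
\begin{equation}
\xi_\pm^2=\frac{\Var(N_A\pm N_B)}{\bar N},\qquad \bar N=\langle N_A+N_B\rangle .
\end{equation}
Bogoliubov theory evolves a thermal state into a Gaussian state in which the excited modes have zero mean amplitude. We call such a state \emph{centered}. Let $\mathcal S$ be the set of centered Gaussian states which are separable between $A$ and $B$, with any finite number of modes in each window, together with all their mixtures. The mixtures describe shot to shot fluctuations of atom number, temperature, gain or sideband position. Data incompatible with $\mathcal S$ show that a centered Gaussian source produced entangled sidebands in a nonzero fraction of the shots.

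Our main result is that \emph{every state in $\mathcal S$ satisfies}
\begin{equation}
\label{main}
\xi_+\,\xi_-^3\ \ge\ 1 .
\end{equation}
The sum variance is needed because number squeezing alone proves nothing here. Take two independent squeezed vacua, with squeezed variance $\nu\le1$ in vacuum units, and displace both along the squeezed quadrature by the same Gaussian random amount, of variance $2q$. This state is centered, Gaussian and separable. For $q=1/(2\nu^3)$ and small $\nu$ it has $\xi_-^2\simeq3\nu/2$, which is arbitrarily far below shot noise. The common displacement, however, makes the sum very noisy: $\xi_+^2\simeq\nu^{-3}$. Equation~\eqref{main} says that no state in $\mathcal S$ avoids such a cost. The example also shows that the exponent 3 cannot be increased, whatever positive constant stands on the right.

These simple states in fact trace out the exact boundary. \emph{For $0<\mu<1$, every state in $\mathcal S$ satisfies}
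\begin{equation}
\label{family}
(1-\lambda_\mu)\,\xi_-^2+\lambda_\mu\,\xi_+^2\ \ge\ \mu ,
\end{equation}
\emph{where}
\begin{equation}
\label{lambda}
\lambda_\mu=\max_{0<\nu<\mu}\frac{\nu^2(\mu-\nu)^2}{2(1-\nu)^2\,[(1+\nu)^2-2\mu\nu]} .
\end{equation}
\emph{For each value of $\xi_+>1$ there is a separable two-mode state with that value which gives equality for some $\mu$.} The envelope of the lines \eqref{family} is therefore the best possible threshold on $\xi_-$ at given $\xi_+$. It meets the curve \eqref{main} as $\xi_+\to1$, so the constant in Eq.~\eqref{main} is optimal as well.

Losses in each sideband map $\mathcal S$ into itself, even when they depend on the mode. The inequalities thus apply to raw counts, with no calibration. If the efficiency is known to be at most $\eta$, one may also replace $\xi_\pm^2$ by $1+(\xi_\pm^2-1)/\eta$. Departures from the hypotheses can be allowed for too. Suppose that a fraction $f$ of $\bar N$ comes from a coherent seed, from an independent source with arbitrary statistics, or from shots in an arbitrary state, the rest being in $\mathcal S$. Then
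\begin{equation}
\label{robust}
\xi_+\,\xi_-^3\ \ge\ (1-f)^2 .
\end{equation}
There is also a form which does not depend on the efficiencies at all. In terms of the normalized correlation functions of the two windows, states in $\mathcal S$ obey
\begin{equation}
\label{g2}
g^{(2)}_{AB}-1\ \le\ 2\sqrt{\big(g^{(2)}_{AA}-1\big)\big(g^{(2)}_{BB}-1\big)} .
\end{equation}
For thermal bunching this gives $g^{(2)}_{AB}\le3$, the low population limit of the two-mode threshold of Ref.~\cite{GondretTh}.

We now apply the test to a homogeneous condensate in Bogoliubov theory, with windows which are mirror images of each other. Momentum conservation keeps $N_A-N_B$ constant for any modulation, sudden or periodic. Its variance stays at the thermal value $\Theta=\sum_k n_{T,k}(n_{T,k}+1)$, where $n_{T,k}$ is the initial quasiparticle occupation and the sum runs over both windows. Any centered Gaussian state has $\xi_+^2\le2(\bar N+1)$, so Eq.~\eqref{main} is violated as soon as
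\begin{equation}
\label{gain}
\bar N^3>2(\bar N+1)\,\Theta^3 .
\end{equation}
Sufficient gain therefore suffices at any temperature and for any number of modes.

For a single pair of modes, each with final population $n$, put $\theta=n_T(n_T+1)$. Then
\begin{equation}
\label{pair}
\xi_-^2=\theta/n,\qquad \xi_+^2=2(n+1)-\theta/n ,
\end{equation}
and the pair is entangled for $n>\theta$ \cite{Busch}. With the occupation $n_T=1.6$ quoted in Ref.~\cite{Jaskula}, entanglement begins at $n\simeq4.2$ and Eq.~\eqref{main} is violated above $n\simeq12.4$. With $n_T=0.18$, as in Ref.~\cite{GondretExp}, the two values are $0.21$ and $0.25$. At that temperature and $n=1$, Eq.~\eqref{pair} predicts $\xi_+\xi_-^3\simeq0.19$, or $0.94$ in the uncorrected counts of a detector with 25\% efficiency.

One might hope that higher moments would always reveal the entanglement which the variances miss. A background can prevent this. Consider an entangled pair of modes with populations $n$, pair amplitude $c=|\langle a_Aa_B\rangle|>n$ and no other correlations. Let each window also contain any finite number of independent thermal modes, the largest occupation being $b$ in both windows. \emph{A separable centered Gaussian state with exactly the same joint distribution of $N_A$ and $N_B$ exists if and only if}
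\begin{equation}
\label{background}
(1+2b)(1+2n-2c)\ \ge\ 1 .
\end{equation}
Among centered Gaussian states, the two counts therefore prove entanglement precisely when the logarithmic negativity of the pair, $-\ln(1+2n-2c)$, exceeds $\ln(1+2b)$. Only the most occupied background mode matters, and the total number of background atoms does not.

Finally, suppose that the state is known to be centered and Gaussian with one mode per window, but that the modes need not be thermal. The moments $\langle N_A^jN_B^l\rangle$ with $j,l\le2$ then determine all the others. They are known to give three of the four invariants which decide separability \cite{Barasinski}. We find that the square of the fourth is a root of an explicit cubic, Eq.~\eqref{cubic}, and that every root meeting a sign condition reproduces the data. This gives a necessary and sufficient condition for the counts to prove entanglement. If at least one mode is thermal, the counts always decide, which extends the criterion of Ref.~\cite{GondretTh}. Otherwise they may not: Eq.~\eqref{example} gives an entangled and a separable state whose counting statistics agree to all orders. The question raised in Ref.~\cite{GondretTh} thus has a negative answer.

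Some hypothesis such as Gaussianity is unavoidable, since a mixture of number states reproduces any counting distribution (see also Ref.~\cite{Finke}). When the two-mode thermal hypothesis holds exactly, the threshold of Ref.~\cite{GondretTh} exploits it and is less demanding than ours. The test concerns the detected atoms, which represent the phonons if the release is adiabatic \cite{Tozzo}. The predictions \eqref{gain} and \eqref{pair} neglect quasiparticle interactions, which degrade the correlations at high gain \cite{Robertson}. We have analyzed no experimental data. Those of Ref.~\cite{Jaskula} showed no sub-Poissonian fluctuations, which are needed for a violation by a centered Gaussian source.

Reference~\cite{GondretExp} reports $\xi_-<1$ in large windows, but infers mode entanglement from small windows chosen to isolate one mode. Equations~\eqref{main} and \eqref{family} make the large windows usable for this purpose, and the only extra quantity required is the variance of the sum. Since they do not depend on how the pairs were made, they apply equally to analog Hawking radiation and to optical twin beams.

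\vskip 12pt
\noindent{\large\textbf{Supplemental material}}
\vskip 6pt

\noindent\textbf{Counting statistics and separability.}
Let $V$ be the covariance matrix of the quadratures $x=a+a^\dagger$ and $p=i(a^\dagger-a)$, so that the vacuum has $V=1$. Put $\Gamma=(V-1)/2$ and $S=s1_A\oplus t1_B$. In a centered Gaussian state, the normally ordered moments of $(x,p)/\sqrt2$ follow Wick's theorem with covariance $\Gamma$. Since $(1-s)^N=\,:\!e^{-sN}\!:$, one has the standard generating function
\begin{equation}
\label{G}
\begin{split}
G(s,t)&=\big\langle(1-s)^{N_A}(1-t)^{N_B}\big\rangle\\
&=\det(1+S\Gamma)^{-1/2}.
\end{split}
\end{equation}
Write $W_\pm=\Var(N_A\pm N_B)$ and $J=1_A\oplus(-1_B)$. Expanding $\ln G$ to second order gives $2\bar N=\Tr\Gamma$ and
\begin{equation}
\label{moments}
\begin{split}
2W_+&=\Tr\Gamma+\Tr\Gamma^2,\\
2W_-&=\Tr\Gamma+\Tr(J\Gamma J\Gamma).
\end{split}
\end{equation}
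In particular $\xi_+\ge1$.

We use the theorem of Werner and Wolf \cite{Werner}: a real symmetric $V$ is the covariance matrix of a separable Gaussian state if and only if
\begin{equation}
\label{WW}
V\ge V_A\oplus V_B
\end{equation}
for covariance matrices $V_A$ and $V_B$ of some states of the two subsystems. By Williamson's theorem these may be taken pure. Their eigenvalues then come in pairs $\nu_j$, $1/\nu_j$ with $0<\nu_j\le1$ \cite{Weedbrook}.

\vskip 4pt
\noindent\textbf{Reduction to one mode.}
For $0<\nu\le1$ and $q\ge0$ define
\begin{equation}
\label{XYZ}
\begin{gathered}
X=\frac{(1-\nu^2)^2}{4\nu^2}+\nu q,\qquad Y=X+2q^2,\\
Z=\frac{(1-\nu)^2}{2\nu}+q .
\end{gathered}
\end{equation}
Let $\alpha\ge\beta\ge0$ and $\gamma\le\alpha+\beta$, and suppose that $\alpha X+\beta Y\ge\gamma Z$ for all $\nu$ and $q$. We claim that
\begin{equation}
\label{linear}
\alpha W_-+\beta W_+\ge\gamma\bar N
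\end{equation}
throughout $\mathcal S$.

Take first a Gaussian state. Put $V_0=V_A\oplus V_B$, $\Sigma=(V_0-1)/2$ and $P=\Gamma-\Sigma\ge0$. Since $\Sigma$ commutes with $J$, Eq.~\eqref{moments} becomes
\begin{equation}
\label{split}
\begin{gathered}
2W_+=L+\Tr P^2,\qquad 2W_-=L+\Tr(PJPJ),\\
L=\tfrac14\Tr(V_0^2-1)+\Tr(V_0P).
\end{gathered}
\end{equation}
Work in an orthonormal basis made of eigenvectors of $V_A$ and of $V_B$. Let $q_j\ge0$ and $q_j'\ge0$ be the diagonal entries of $P$ belonging to $\nu_j$ and $1/\nu_j$, where $j$ runs over the modes of both windows. With $X_j$, $Y_j$, $Z_j$ evaluated at $(\nu_j,q_j)$,
\[
2\bar N=\sum_j(Z_j+q_j'),\qquad L=\sum_j(X_j+q_j'/\nu_j).
\]
Both $P$ and $JPJ$ are positive semidefinite, so $\Tr(PJPJ)\ge0$. Moreover $\Tr P^2+\Tr(PJPJ)$ is twice the sum of the squared entries of the two diagonal blocks of $P$, and so is at least $2\sum_jq_j^2$. Hence
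\begin{align*}
2W_-&\ge\sum_j(X_j+q_j'),\\
2(W_++W_-)&\ge\sum_j(X_j+Y_j+2q_j').
\end{align*}
Adding these with weights $\alpha-\beta$ and $\beta$ gives
\[
2(\alpha W_-+\beta W_+)\ge\sum_j\big[\alpha X_j+\beta Y_j+(\alpha+\beta)q_j'\big],
\]
and the right side is at least $2\gamma\bar N$. The variance of a mixture is at least the average of the variances, while $\bar N$ is linear. Equation~\eqref{linear} therefore extends to mixtures.

The randomly displaced squeezed vacua of the main text have $V_A=V_B=\mathrm{diag}(\nu,1/\nu)$. The four entries of $P$ between $x$ quadratures equal $q$, and the others vanish. By Eq.~\eqref{split} these states have exactly $(W_-,W_+,\bar N)=(X,Y,Z)$. For $q=1/(2\nu^3)$ and $\nu\to0$ we get $X\simeq3/(4\nu^2)$, $Y\simeq2q^2$ and $Z\simeq q$, which gives the values quoted above.

\vskip 4pt
\noindent\textbf{The product inequality.}
We first show that $X^3Y\ge Z^4$. Put $w=1/\nu$, $y=wq$, $m=(w^2-1)/2$ and $h=2w/(1+w)^2$. Then
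\begin{gather*}
w^2X=y+m^2,\qquad w^2Y=y+m^2+2y^2,\\
w^2Z=wy+hm^2 .
\end{gather*}
Expanding,
\begin{align*}
w^8X^3Y={}&2y^5+(1+6m^2)y^4+(4m^2+6m^4)y^3\\
&+(6m^4+2m^6)y^2+4m^6y+m^8 .
\end{align*}
We have $w^2=1+2m$, $w\le1+m$, $h\le1/2$ and $wh\le2$. Using these in each term of $(wy+hm^2)^4$ gives
\begin{align*}
w^8Z^4\le{}&(1+2m)^2y^4+2(1+2m)(1+m)m^2y^3\\
&+\tfrac32(1+2m)m^4y^2+2m^6y+m^8 .
\end{align*}
The difference of the two right sides is
\begin{align*}
&2y^3(y-m)^2+\tfrac12m^2y^2(2y-3m+m^2)^2\\
&\qquad+\tfrac32m^6y^2+2m^6y\ \ge\ 0 ,
\end{align*}
as required.

The arithmetic-geometric mean inequality now gives $3X+\tau^4Y\ge4\tau Z$, and also $3+\tau^4\ge4\tau$. For $0<\tau\le1$ we may thus apply Eq.~\eqref{linear}, and obtain
\begin{equation}
\label{tau}
3W_-+\tau^4W_+\ge4\tau\bar N .
\end{equation}
Small $\tau$ shows that $\xi_->0$. If $\xi_-\le1$, the choice $\tau=\xi_-^2$ gives $\xi_+^2\xi_-^6\ge1$. If $\xi_->1$, the same conclusion follows from $\xi_+\ge1$, which also holds for mixtures. This proves Eq.~\eqref{main}. By the mean inequality again, Eq.~\eqref{tau} then holds for all $\tau>0$.

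\vskip 4pt
\noindent\textbf{The exact boundary.}
We describe the boundary by its supporting lines, as is done for spin squeezing \cite{Sorensen}. Let $0<\mu<1$ and
\[
Q=(1+\nu)^2-2\mu\nu=(1+\nu-\mu)^2+\mu(2-\mu).
\]
Note that $Q\ge1+\nu^2$. From Eq.~\eqref{XYZ},
\[
(1-\lambda)X+\lambda Y-\mu Z=2\lambda q^2-(\mu-\nu)q+\frac{(1-\nu)^2Q}{4\nu^2}.
\]
For $\nu\ge\mu$ and $\lambda\ge0$ this is nonnegative. For $\nu<\mu$ it is nonnegative for all $q\ge0$ exactly when $\lambda\ge F(\nu)$, where $F$ is the function maximized in Eq.~\eqref{lambda}. Since
\begin{equation}
\label{Fbound}
F(\nu)\le\frac{\nu^2}{2(1+\nu^2)}<\frac14 ,
\end{equation}
the weights $(\alpha,\beta,\gamma)=(1-\lambda_\mu,\lambda_\mu,\mu)$ are allowed in Eq.~\eqref{linear}. This proves Eq.~\eqref{family}. Equality holds for the two-mode state in which $\nu=\nu_\mu$ maximizes $F$ and $q=(\mu-\nu_\mu)/(4\lambda_\mu)$.

It remains to show that these states reach every $\xi_+>1$. The function $F$ vanishes at both ends of $(0,\mu)$, and
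\begin{align*}
\tfrac12(\ln F)''={}&-\frac1{\nu^2}-\frac1{(\mu-\nu)^2}+\frac1{(1-\nu)^2}\\
&+\frac{2(1+\nu-\mu)^2-Q}{Q^2}\ \le\ -\frac1{\nu^2}+\frac1Q<0 .
\end{align*}
The maximizer is therefore unique, and the state depends continuously on $\mu$. It satisfies $\xi_-^2\le\mu\le\xi_+^2$. As $\mu\to0$, Eq.~\eqref{main} forces $\xi_+\to\infty$. As $\mu\to1$, $F$ tends pointwise to the middle term of Eq.~\eqref{Fbound}, so that $\lambda_\mu\to1/4$, $\nu_\mu\to1$ and $q\to0$. Since $\xi_+^2-\xi_-^2=2q^2/Z\le2q$, both variances tend to 1. Continuity gives all intermediate values.

\vskip 4pt
\noindent\textbf{Coherent seeds, extra atoms and losses.}
Displacing a Gaussian state by a vector $d$ adds $|d|^2/4$ to $\bar N$. It adds $d^TVd/4\ge0$ to $W_+$ and $d^TJVJd/4\ge0$ to $W_-$. An independent source also adds nonnegative amounts to $W_\pm$, and shots in an arbitrary state contribute nonnegative terms to the average variances. Applying Eq.~\eqref{tau} to the remaining part gives
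\[
3\xi_-^2+\tau^4\xi_+^2\ge4\tau(1-f)
\]
for all $\tau>0$. For $f<1$, the choice $\tau=\xi_-^2/(1-f)$ yields Eq.~\eqref{robust}.

Loss is a local Gaussian channel which preserves zero means, so it preserves $\mathcal S$. Efficiencies $\eta_j\le\eta$ are equivalent to efficiencies $\eta_j/\eta$ followed by a uniform efficiency $\eta$. The last step is a binomial sampling, which multiplies $\xi_\pm^2-1$ by $\eta$. This justifies the correction given in the text.

Next let $\kappa_{AB}$ be the covariance of $N_A$ and $N_B$, let $\kappa_{AA}=\Var N_A-\langle N_A\rangle$, and define $\kappa_{BB}$ likewise. Then $\kappa_{ij}=\langle N_i\rangle\langle N_j\rangle(g^{(2)}_{ij}-1)$. At $\tau=1$, Eq.~\eqref{tau} reads $\kappa_{AB}\le\kappa_{AA}+\kappa_{BB}$. Applied after attenuating the windows by arbitrary factors $\eta_A$ and $\eta_B$, it gives
\[
\eta_A\eta_B\,\kappa_{AB}\le\eta_A^2\,\kappa_{AA}+\eta_B^2\,\kappa_{BB}.
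\]
Optimizing the ratio $\eta_A/\eta_B$ gives Eq.~\eqref{g2}.

\vskip 4pt
\noindent\textbf{The modulated condensate.}
The Bogoliubov Hamiltonian is
\[
H=\sum_{k\ne0}\Big[(\epsilon_k+U)a_k^\dagger a_k+\frac U2\big(a_ka_{-k}+\mathrm{h.c.}\big)\Big],
\]
where $\epsilon_k$ is the kinetic energy and $U(t)$ is proportional to the squared speed of sound. It commutes with $a_k^\dagger a_k-a_{-k}^\dagger a_{-k}$, which also equals the difference of the quasiparticle numbers. These are initially independent and thermal, so $W_-=\Theta$ at all times. For one pair of modes each marginal stays thermal. Then $W_++W_-=4n(n+1)$, which gives Eq.~\eqref{pair}.

For any centered Gaussian state, Wick's theorem gives
\[
W_+=\bar N+\sum_{ij}|\langle a_i^\dagger a_j\rangle|^2+\sum_{ij}|\langle a_ia_j\rangle|^2 .
\]
The first sum is at most $\bar N^2$ by the Cauchy-Schwarz inequality. For fixed $j$ there is a normalized combination $\tilde a$ of the $a_i$ such that
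\[
\sum_i|\langle a_ia_j\rangle|^2=|\langle\tilde aa_j\rangle|^2\le\langle\tilde a\tilde a^\dagger\rangle\langle a_j^\dagger a_j\rangle ,
\]
and $\langle\tilde a\tilde a^\dagger\rangle\le\bar N+1$. Thus $W_+\le2\bar N(\bar N+1)$, and Eq.~\eqref{gain} follows.

\vskip 4pt
\noindent\textbf{Thermal background.}
Put $\nu_0=1+2n-2c$, which lies in $(0,1)$. Equation~\eqref{G} is unchanged by any orthogonal transformation of the quadratures within each window, whether or not it preserves the commutators. For a single window this is the known fact that the total count depends only on the spectrum of $V$ \cite{Avagyan}.

With a suitable choice of phases, $(x_A,x_B)$ and $(p_A,-p_B)$ of the pair both have the covariance matrix
\[
\begin{pmatrix}1+2n&2c\\2c&1+2n\end{pmatrix}\ \ge\ \nu_0 .
\]
Exchange $p_A$ with the $x$ quadrature of the most occupied background mode of $A$, and do the same with $-p_B$ in $B$. The four modes involved now have $x$ covariance at least $\nu_0$, and uncorrelated $p$ quadratures of variance $1+2b$. If Eq.~\eqref{background} holds, this matrix dominates that of four independent squeezed vacua, $\mathrm{diag}(\nu_0,1/\nu_0)$. The other background modes dominate the vacuum. By Eq.~\eqref{WW} we have a separable state with the same $G$.

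Conversely, let a separable centered Gaussian state have this $G$. Denote the diagonal blocks of its $\Gamma$ by $\Gamma_A$ and $\Gamma_B$, and the off-diagonal block by $C$. The functions $G(s,0)$ and $G(0,t)$ fix the nonzero eigenvalues of $\Gamma_A$ and $\Gamma_B$: they are $n$ and the background occupations, each taken twice. Taking a Schur complement in Eq.~\eqref{G} then gives
\begin{multline}
\label{schur}
\det\big[1-st(1+t\Gamma_B)^{-1}C^T(1+s\Gamma_A)^{-1}C\big]\\
=\Big[1-\frac{st\,c^2}{(1+sn)(1+tn)}\Big]^2 .
\end{multline}
To first order in $t$,
\[
\Tr\big[C^T(1+s\Gamma_A)^{-1}C\big]=2c^2/(1+sn).
\]
The functions $1/(1+sa)$ with distinct $a$ are linearly independent. Hence the range $E_A$ of $C$ lies in the eigenspace of $\Gamma_A$ with eigenvalue $n$. The same holds for the range $E_B$ of $C^T$ and $\Gamma_B$. Equation~\eqref{schur} now shows that $C$ has exactly two nonzero singular values, both equal to $c$.

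Choose orthonormal bases $e_1,e_2$ of $E_A$ and $e_1',e_2'$ of $E_B$ with $Ce_i'=ce_i$. The matrix $V$ does not couple $E=E_A\oplus E_B$ to its orthogonal complement, and on that complement $V\le1+2b$. On each vector $e_i\oplus(-e_i')$ its quadratic form equals $2\nu_0$.

Take pure $V_A$ and $V_B$ as in Eq.~\eqref{WW}, and any $\rho>1+2b$. Define a positive quadratic form $T_A$ on $E_A$ by
\[
e^TT_Ae=\max_{r\perp E_A}\big[(e+r)^TV_A(e+r)-\rho|r|^2\big],
\]
and define $T_B$ in the same way. The maximum exists because $r^TV_Ar\le(1+2b)|r|^2$. By construction $V_A\le T_A\oplus\rho1$. Also $V_A\oplus V_B\le V|_E\oplus\rho1$, and maximizing over the components outside $E$ gives $T_A\oplus T_B\le V|_E$. Evaluating this on the two vectors $e_i\oplus(-e_i')$ and adding,
\[
\Tr T_A+\Tr T_B\le4\nu_0 .
\]

The extreme eigenvalues of $V_A$ have product 1, so those of $T_A\oplus\rho1$ have product at least 1. Let $t_1\le t_2$ be the eigenvalues of $T_A$. If $t_1\ge1/\rho$, then $\Tr T_A\ge2/\rho$. If $t_1<1/\rho$, the largest eigenvalue is at least $1/t_1>\rho$, so it is $t_2$, and $\Tr T_A\ge2>2/\rho$. The same applies to $T_B$. Hence $\rho\nu_0\ge1$, and letting $\rho\to1+2b$ gives Eq.~\eqref{background}.

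\vskip 4pt
\noindent\textbf{Two modes.}
Local phase rotations bring the diagonal blocks of $V$ to $\mathrm{diag}(a_1,a_2)$ and $\mathrm{diag}(b_1,b_2)$. Let $K=(k_{ij})$ be the off-diagonal block, and put
\[
\Lambda=1+\det V-a_1a_2-b_1b_2,\qquad z=(\det K)^2 .
\]
A matrix $V>0$ with $\det V\ge1$ describes a quantum state if and only if $\Lambda\ge2\det K$, and a separable Gaussian state if and only if $\Lambda\ge2|\det K|$ \cite{Simon,Pirandola}.

By Eq.~\eqref{G}, $G^{-2}$ is a polynomial of degree at most two in each of $s$ and $t$. It is therefore fixed by the moments $\langle N_A^jN_B^l\rangle$ with $j,l\le2$. Setting $u=1-2/s$ and $v=1-2/t$ shows that knowing $G$ is equivalent to knowing
\begin{align*}
\Pi(u,v)&=\det\big[V-(u1_A\oplus v1_B)\big]\\
&=(a_1-u)(a_2-u)(b_1-v)(b_2-v)+z\\
&\quad-\sum_{i,j}k_{ij}^2(a_{3-i}-u)(b_{3-j}-v).
\end{align*}
This polynomial determines the $a_i$, the $b_j$, the spectrum of $V$, and $\Lambda$. Apart from the first product it is affine in each variable. The remaining information is thus exactly that in the four values
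\begin{equation}
\label{Pij}
\Pi_{ij}\equiv\Pi(a_i,b_j)=z-(-1)^{i+j}\Delta\,k_{ij}^2 ,
\end{equation}
where $\Delta=(a_1-a_2)(b_1-b_2)$. If either mode is thermal, then $\Delta=0$ and $z=\Pi_{11}$, so the counts decide separability.

If $\Delta\ne0$, put
\begin{align*}
R_1&=(z-\Pi_{11})(z-\Pi_{22})=(\Delta k_{11}k_{22})^2,\\
R_2&=(z-\Pi_{12})(z-\Pi_{21})=(\Delta k_{12}k_{21})^2 .
\end{align*}
The definition of $z$ reads $\Delta^2z=(\sqrt{R_1}\pm\sqrt{R_2})^2$ for one of the two signs, which is equivalent to
\begin{equation}
\label{cubic}
\Delta^4z^2-2\Delta^2z(R_1+R_2)+(R_1-R_2)^2=0 .
\end{equation}
Since $R_1-R_2$ is affine in $z$, this is a cubic with measurable coefficients. Call a real root admissible if all four $k_{ij}^2$ obtained from Eq.~\eqref{Pij} are nonnegative. The true $z$ is admissible. Conversely, for any admissible root the signs of the $k_{ij}$ can be chosen so that $\det K=-\sqrt z$. The resulting matrix has the same $\Pi$, and hence satisfies $V>0$ and $\det V\ge1$.

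Let $z_{\min}$ and $z_{\max}$ be the extreme admissible roots. A separable state with the observed counts exists exactly when $2\sqrt{z_{\min}}\le\Lambda$. \emph{The counts therefore prove entanglement if and only if} $2\sqrt{z_{\min}}>\Lambda$. The matrix with $\det K=-\sqrt{z_{\max}}$ is always physical, because the true state is. The counts thus prove separability if and only if $2\sqrt{z_{\max}}\le\Lambda$.

The undecided case does occur. Take $a_1=b_1=15/4$ and $a_2=b_2=7/4$, with
\begin{equation}
\label{example}
K=\begin{pmatrix}\sqrt2&0\\0&-\sqrt2\end{pmatrix}
\quad\text{or}\quad
K=\begin{pmatrix}1&1\\1&1\end{pmatrix}.
\end{equation}
With $u'=11/4-u$ and $v'=11/4-v$, both choices give
\[
\Pi=(u'^2-1)(v'^2-1)-4u'v' .
\]
The smallest eigenvalue of $V$ is $7/4-\sqrt2>0$, while $\det V=3281/256$ and $\Lambda=177/256$. The first matrix has $\det K=-2$ and describes an entangled state. The second has $\det K=0$ and describes a separable one.

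\end{document}
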